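\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Local and Global Incentive Constraints for Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A voting rule is locally strategy-proof if no voter gains by reporting a
neighbor of her true preference. Kumar, Roy, Sen, Yadav and Zeng determined
when this property implies strategy-proofness for deterministic rules, and
they left the problem open for random rules. We characterize the random case
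by a connectivity condition together with a containment of polyhedral cones,
and we show that the second condition has the full power of linear
programming. The property is P-complete, even when neighbors differ by one
swap of adjacent alternatives. Hence, unless $\mathrm{NL}=\mathrm{P}$, it has
no description by reachability like the one for deterministic rules.
Unconditionally, there are domains on which local strategy-proofness is not
sufficient, but every rational counterexample has a common denominator that is
doubly exponential in the number of alternatives.
\end{abstract}

\section{Introduction}

The strategy-proof voting rules that select lotteries were described by Gibbard
\cite{Gibbard}. When all rankings of the alternatives are possible, his analysis
reduces the incentive constraints to those in which a voter exchanges two
adjacent alternatives. Reductions of this kind are now a standard tool in
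mechanism design; see e.g.~\cite{MennleSeuken}. In many applications, however,
only some rankings are possible, and then the local constraints need not imply
the others. Carroll \cite{Carroll} proved that they do for several important
classes of domains. Sato \cite{Sato} found a sufficient condition in terms of
paths between preferences, and Cho \cite{Cho} showed that such a condition also
suffices for random rules.

Kumar, Roy, Sen, Yadav and Zeng \cite{KRSYZ} say that {\em local-global
equivalence} holds if every locally strategy-proof rule is strategy-proof. For
deterministic rules they proved that a path condition, their Property~L, is
necessary and sufficient. For random rules they showed that Property~L is not
enough, gave a stronger path condition that is sufficient, and left open the
problem of a characterization. That problem is the subject of this paper. We
impose no unanimity requirement; doing so leads to a different question
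\cite{KRSYZ2}.

The paper has four further sections. In Section~2 we pass from rules to set
functions and obtain a necessary and sufficient condition
(Theorem~\ref{thm:criterion}). One half of it says that certain subgraphs are
connected. The other half comes from linear programming duality, and one might
hope to replace it by a condition on paths. The remaining sections show what
stands in the way.

In Section~3 we build domains whose local constraints simulate an arbitrary set
of elementary submodular inequalities. Section~4 contains our main result
(Theorem~\ref{thm:main}). It turns any system of equations
$\sum_{k\in S}x_k=1$ in nonnegative unknowns into a domain of polynomial size,
on which local-global equivalence holds exactly when the system is solvable.
In Section~5 we deduce that the property is P-complete
(Theorem~\ref{thm:complete}), and that counterexamples may require doubly
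exponential denominators (Theorem~\ref{thm:precision}).

\section{Rules and set functions}

Let $A$ be a finite set of alternatives. A {\em preference} is a linear order
on $A$, written as a word with the best alternative first. Its {\em upper sets}
are the sets of letters in its prefixes, including $\emptyset$ and $A$. An
{\em environment} is a graph $G$ whose vertices form a nonempty set $\cD$ of
preferences. We write $\cF$ for the family of all upper sets of members of
$\cD$, and $\cD_U$ for the set of members that have the upper set $U$. For
$x\in\R^A$ we put $x(U)=\sum_{a\in U}x_a$, and we abbreviate $K\cup\{a\}$ to
$K+a$.

A {\em rule} $\varphi$ assigns a probability vector $\varphi_P\in\R^A$ to each
$P\in\cD$. Its {\em gains} are the numbers
\[
\varphi_Q(U)-\varphi_P(U),\qquad P,Q\in\cD,\quad U\text{ an upper set of }P .
\]
The rule is {\em strategy-proof} if no gain is positive. This means that the
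truthful lottery stochastically dominates every other. The rule is
{\em locally strategy-proof} if no gain is positive when $P$ and $Q$ are
neighbors in $G$.

\begin{definition}
An environment satisfies {\em random local-global equivalence} (RLGE) if all of
its locally strategy-proof rules are strategy-proof.
\end{definition}

As in \cite{KRSYZ}, it is enough to consider one voter. With several voters,
the constraints are imposed on one voter at a time while the other reports stay
fixed, and a rule may ignore all voters but one.

Nonnegativity of the probabilities plays no role in this definition. Indeed,
suppose that the vectors $\psi_P\in\R^A$ all have the same coordinate sum $c$.
For small $\varepsilon>0$,
\begin{equation}\label{eq:normalize}
\varphi_P\;=\;\tfrac{1}{|A|}\mathbf 1+\varepsilon\bigl(\psi_P-\tfrac{c}{|A|}\mathbf 1\bigr)
\end{equation}
is a rule whose gains are $\varepsilon$ times those of $\psi$. We call such a
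family $\psi$ a {\em signed rule}.

Every function $w:\cF\to\R$ defines a signed rule by its {\em marginal vectors}
$\mu^w_P$. If $K$ is the set of alternatives above $a$ in $P$, then the
coordinate $a$ of $\mu^w_P$ is $w(K+a)-w(K)$. We have
$\mu^w_P(U)=w(U)-w(\emptyset)$ for $P\in\cD_U$. Hence the gains of $\mu^w$ are
the negatives of the linear forms
\[
d_{U,Q}(w)\;=\;w(U)-w(\emptyset)-\mu^w_Q(U),\qquad U\in\cF,\quad Q\in\cD .
\]
We say that $d_{U,Q}$ is {\em local} if $Q$ has a neighbor in $\cD_U$. Consider
the following two conditions:
\begin{itemize}
\item[(C)] For every $U\in\cF$, the subgraph of $G$ induced on $\cD_U$ is connected.
\item[(D)] Every form $d_{U,Q}$ is a nonnegative linear combination of local forms.
\end{itemize}

\begin{theorem}\label{thm:criterion}
An environment satisfies RLGE if and only if {\rm (C)} and {\rm (D)} hold.
If {\rm (C)} holds, then every locally strategy-proof rule equals $\mu^w$ for
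some $w:\cF\to[0,1]$.
\end{theorem}

\begin{proof}
Assume (C), and let $\varphi$ be locally strategy-proof. For neighbors
$P,Q\in\cD_U$, the constraints in the two directions give
$\varphi_P(U)=\varphi_Q(U)$. So this number is a constant $w(U)$ on $\cD_U$, and
$\varphi=\mu^w$. In view of (\ref{eq:normalize}), RLGE now says that all forms
$d_{U,Q}$ are nonnegative at every $w\in\R^{\cF}$ at which the local forms are
nonnegative. By the Farkas lemma this is equivalent to (D).

It remains to prove that (C) is necessary. Suppose first that $G$ is
disconnected. Pick $P\in\cD$, let $a$ be its best alternative, and let $b\ne a$.
The signed rule that is $0$ on the component of $P$ and $e_a-e_b$ elsewhere is
locally strategy-proof but not strategy-proof. This settles the cases
$U=\emptyset$ and $U=A$.

Now let $U$ be any other set for which $\cD_U$ is disconnected, and let
$\mathcal K$ be a component. For $w_0(S)=-\binom{|S|}{2}$, the value
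$d_{S,Q}(w_0)$ counts the pairs $a\in S$, $b\notin S$ with $b$ above $a$ in $Q$.
It is therefore at least $1$ unless $Q\in\cD_S$. Let $w_1$ be obtained from
$w_0$ by adding $1/2$ to the value at $U$. Put $\psi_P=\mu_P^{w_1}$ for
$P\in\mathcal K$, and $\psi_P=\mu_P^{w_0}$ otherwise. Then $\psi_P(S)$ differs
from $\mu^{w_0}_P(S)$ by at most $1/2$, for all $P$ and $S$.

Let $P,Q$ be neighbors and $P\in\cD_S$. If $Q\notin\cD_S$, these estimates give
$\psi_Q(S)\le\psi_P(S)$. If $Q\in\cD_S$, then $\psi_Q(S)=\psi_P(S)$, because for
$S=U$ either both or neither of $P,Q$ lie in $\mathcal K$. Thus $\psi$ is
locally strategy-proof. But a voter in $\cD_U\setminus\mathcal K$ gains $1/2$ by
reporting a member of $\mathcal K$.
\end{proof}

The most important environments are the {\em swap domains}, in which two members
of $\cD$ are neighbors if and only if they differ by exchanging two adjacent
alternatives. These are the induced subgraphs of the graph of the permutohedron.
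If $K$ is the set of alternatives above the exchanged pair $a,b$, then the only
nonzero local form contributed by the edge is
\[
[a,b\,|\,K](w)\;=\;w(K+a)+w(K+b)-w(K+a+b)-w(K).
\]
We call this form a {\em square}, and we say that $w$ {\em satisfies} it if the
value is nonnegative. Up to sign, squares are the elementary imsets of
Studen\'y \cite{Studeny}. Their assignment to edges is the labeling of the
permutohedron by conditional independence statements in
\cite[Section~3]{MPSSW}. For a swap domain, condition (D) is thus a collection of
implication problems of the type that arises in conditional independence
inference \cite{BHLS}.

A swap that raises $b$ over $a$ is {\em $U$-monotone} unless $a\in U$ and
$b\notin U$. A path is $U$-monotone if all of its swaps are. Such a path never
leaves $\cD_U$ once it is there.

\begin{lemma}\label{lem:monotone}
Suppose that a swap domain contains a $U$-monotone path from $Q$ to $\cD_U$. If
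$w$ satisfies the squares of all edges, then $d_{U,Q}(w)\ge0$.
\end{lemma}

\begin{proof}
Raising $b$ over $a$ adds $[a,b\,|\,K](w)\,(e_b-e_a)$ to the marginal vector.
Hence $\mu^w_P(U)$ weakly increases along the path. Its last value is
$w(U)-w(\emptyset)$.
\end{proof}

\begin{example}\label{ex:full}
If $\cD$ contains all preferences, then monotone paths always exist. A function
satisfies all squares exactly when it is submodular. So we recover the classical
fact that $d_{U,Q}(w)\ge0$ for submodular $w$ \cite{Edmonds,Shapley}. In
particular, a submodular function that vanishes on a maximal chain is
nonnegative.

For a contrast, let $\cD$ be the path $abc,\,acb,\,cab,\,cba,\,bca$. Here (C)
holds and (D) fails. The rule that chooses $b$ at $abc$, and $c$ otherwise, is
locally strategy-proof, but a voter with preference $bca$ gains by
reporting~$abc$.
\end{example}

\section{Window domains}

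In this section we realize an arbitrary set $\cE$ of squares on
$B=\{1,\dots,m\}$ inside a swap domain of size $2^{O(m)}$. We first need a
family of orders on $B$ that is much smaller than $m!$ and yet contains enough
monotone paths.

Consider the vectors $x\in\R^B$ with distinct coordinates such that
$b\le x_b\le b+3m$ for all $b$, and $x_b\in\{b,\,b+m,\,b+2m,\,b+3m\}$ for all
$b$ with at most one exception. Listing $B$ by increasing coordinates gives a
word. Let $\cB$ be the set of these words. Then $|\cB|\le m^24^m$, and $\cB$
contains every order on $B$ that is a concatenation of four increasing words,
some of which may be empty. For $X\subseteq B$, let $\pi_X$ list first $X$ and
then $B\setminus X$, each in increasing order.

\begin{lemma}\label{lem:sort}
For all $\pi\in\cB$ and $X\subseteq B$, there is an $X$-monotone path in $\cB$
from $\pi$ to $\pi_X$.
\end{lemma}

\begin{proof}
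Take a vector $x$ for $\pi$ and move its coordinates one at a time, beginning
with the exceptional one if there is one. Decrease $x_b$ continuously to $b$ if
$b\in X$, and increase it to $b+3m$ otherwise. At most one coordinate is
exceptional at any moment. Each crossing of two coordinates is an adjacent swap
that raises an element of $X$ or lowers an element of $B\setminus X$.
\end{proof}

We now adjoin two {\em markers} and put $A=B\cup\{l,r\}$. All our preferences
have the form $K\,l\,W\,r\,L$, where $K,W,L$ are words in $B$. We call $W$ the
{\em window} and $KWL$ the {\em base word}. We use the same symbol for a word
and its set of letters.

\begin{definition}
The swap domain $\cD(\cE)$ consists of the preferences $K\,l\,W\,r\,L$ of the
following three types:
\begin{itemize}
\item[(W1)] the base word lies in $\cB$, and $|W|\le1$;
\item[(W2)] $K$ and $L$ are increasing, and $W=ab$ with $[a,b\,|\,K]\in\cE$;
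\item[(W3)] the base word is $12\cdots m$.
\end{itemize}
\end{definition}

A square is symmetric in $a$ and $b$, so it contributes two preferences to (W2).
The base word lies in $\cB$ in all three cases, and hence
$|\cD(\cE)|\le(m+1)^2m^24^m$. The family $\cF$ consists of the sets $X$, $X+l$
and $X+l+r$, where $X\subseteq B$. For a function $g:2^B\to\R$ we put
\[
\widehat g(X)\;=\;g(X)-g(\emptyset)-\sum_{b\in X}\bigl(g(\{1,\dots,b\})-g(\{1,\dots,b-1\})\bigr).
\]
Thus $\widehat g$ differs from $g$ by a modular function, and it vanishes on all
initial segments of $B$.

\begin{proposition}\label{prop:window}
The domain $\cD(\cE)$ has the following properties.
\begin{itemize}
\item[\rm(a)] Condition {\rm (C)} holds.
\item[\rm(b)] A function $g:2^B\to\R$ satisfies $\cE$ if and only if
$g(X)=w(X+l)$ for some $w:\cF\to\R$ that satisfies the squares of all edges.
\item[\rm(c)] For any such $w$ and $g$ we have
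$\min_{U,Q}d_{U,Q}(w)=\min_X\widehat g(X)$.
\end{itemize}
Hence $\cD(\cE)$ satisfies RLGE if and only if $\widehat g\ge0$ for every $g$
that satisfies $\cE$.
\end{proposition}

We illustrate the statement before proving it.

\begin{example}
Let $m=3$ and let $\cE$ consist of all six squares. Then RLGE holds, by
Example~\ref{ex:full}. The preference $Q=l\,123\,r$ has just two neighbors,
namely $1\,l\,23\,r$ and $l\,12\,r\,3$. For $U=\{l,3\}$, neither swap is
$U$-monotone. So monotone paths are not necessary for RLGE, already with five
alternatives. The constraint in question holds because
$d_{U,Q}=[2,3\,|\,\{l,1\}]+[1,3\,|\,\{l\}]$, and these two squares label edges
elsewhere in the domain.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
We begin with (b). Consider an edge that exchanges two letters inside the
window. Neither endpoint has type (W1), and at most one has type (W3). Hence one
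of them has type (W2). So the squares of these edges are precisely the
$[a,b\,|\,K+l]$ with $[a,b\,|\,K]\in\cE$, which proves one direction. For the
other, extend $g$ by
\[
w(X)=M|X|,\qquad w(X+l)=g(X),\qquad w(X+l+r)=-M|X|.
\]
The remaining edges have squares $[a,b\,|\,K]$, $[a,b\,|\,K+l+r]$,
$[l,b\,|\,K]$ or $[r,b\,|\,K+l]$, where $K+a+b\subseteq B$. The first two
vanish at $w$. The last two take the values $M\mp(g(K+b)-g(K))$, which are
nonnegative for large $M$.

For (a) and (c) we construct monotone paths. An empty window can be
{\em shifted down} past a letter $b$ by the swaps
$l\,r\,b\to l\,b\,r\to b\,l\,r$, and {\em shifted up} by the reverse swaps. These
moves stay within type (W1). Moreover, moving either marker toward the other
never leaves $\cD(\cE)$.

Let $U=X\subseteq B$. From any $Q$, move $l$ down to $r$, shift the window to the
bottom, and then apply Lemma~\ref{lem:sort}. This is a $U$-monotone path to
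$\pi_X\,l\,r\in\cD_U$. For $U=X+l+r$, move $r$ up to $l$, shift the window to the
top, and sort, arriving at $l\,r\,\pi_X$. In both cases the endpoint does not
depend on $Q$. Hence $\cD_U$ is connected, and Lemma~\ref{lem:monotone} gives
$d_{U,Q}(w)\ge0$ for all $Q$.

Let $U=X+l$. Now it is $U$-monotone to shift down past a letter in $X$, and to
shift up past a letter outside $X$. Let $P_X\in\cD_U$ be obtained from $\pi_X$ by
inserting $l\,r$ right after $X$. We claim that every preference with an empty
window has a $U$-monotone path to $P_X$. Follow the path of
Lemma~\ref{lem:sort} for the base word. The only obstacle is a swap of $a$ and
$b$ in the position $a\,l\,r\,b$. Since that swap is $X$-monotone, we have
$a\notin X$ or $b\in X$, so a monotone shift clears the way. When the base word
has become $\pi_X$, monotone shifts take the window to the end of $X$. This
proves the claim.

For an arbitrary $Q=K\,l\,W\,r\,L$ in $\cD(\cE)$, put
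\[
Q'\;=\;K\,(W\cap X)\;l\;r\;(W\setminus X)\,L ,
\]
where both subwords of $W$ keep their order. The base word of $Q'$ either equals
that of $Q$ or is a concatenation of four increasing words. So $Q'$ has type
(W1). If $Q\in\cD_U$, then $W\cap X$ is a prefix of $W$, and we reach $Q'$ within
$\cD_U$ by moving the markers toward each other. Together with the claim, this
completes the proof of (a).

Put $K'=K\cup(W\cap X)$. The letters of $K$ and $L$ have the same marginal values
in $Q$ and $Q'$. Comparing the remaining coordinates, we find
\begin{equation}\label{eq:window}
d_{U,Q}(w)-d_{U,Q'}(w)\;=\;g(K')-g(K)-\mu^w_Q(W\cap X).
\end{equation}
The right side is zero for type (W1). For type (W2) it is zero or the value at
$g$ of a square in $\cE$. For type (W3) it equals $\widehat g(K')$. By the claim,
$d_{U,Q'}(w)\ge0$. Since $\widehat g(\emptyset)=0$, it follows that every
$d_{U,Q}(w)$ is at least $\min\widehat g$. Finally, $Q=l\,12\cdots m\,r$ has
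$d_{X+l,Q}(w)=\widehat g(X)$ for all $X$. This proves (c). The last assertion
follows from Theorem~\ref{thm:criterion} and (\ref{eq:normalize}).
\end{proof}

\section{Encoding linear programs}

A {\em partition system} consists of a nonempty finite set $V$ and a list
$C_1,\dots,C_p$ of nonempty subsets. It stands for the constraints
\[
x_1,\dots,x_p\ge0,\qquad \sum_{k\,:\,v\in C_k}x_k=1\quad\text{for all }v\in V .
\]
Its {\em size} is $n=|V|+p$, and its {\em defect} is
\[
\delta\;=\;\min_{x\ge0}\;\max_{v\in V}\;\Bigl|\sum_{k\,:\,v\in C_k}x_k-1\Bigr| .
\]
The system is solvable if and only if $\delta=0$. Our main result is the
following.

\begin{theorem}\label{thm:main}
From a partition system of size $n$ and defect $\delta$, one can construct in
logarithmic space a swap domain with $O(\log n)$ alternatives and $n^{O(1)}$
preferences such that
\begin{itemize}
\item[\rm(i)] every gain of every locally strategy-proof rule is at most $2\delta$;
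\item[\rm(ii)] if $\delta>0$, then some locally strategy-proof rule is not strategy-proof.
\end{itemize}
In particular, the domain satisfies RLGE if and only if the system is solvable.
\end{theorem}

We first express the system as a problem about rectangles in a product of two
directed graphs. We then subdivide the rectangles into squares, and finally we
apply Proposition~\ref{prop:window}. The first step forces several arcs to carry
the same flow, in the spirit of Itai's encoding of linear programs by flows
\cite{Itai}.

A {\em layered graph} has layers $L_1,\dots,L_z$, where $z\ge3$ and
$|L_1|=|L_z|=1$, and it has an arc from each vertex to each vertex of the next
layer. Let $\Gamma$ have the layers
\[
\{s\},\quad V^1,\quad V^2,\quad V^3,\quad \{t\},
\]
where $V^j=\{v^j:v\in V\}$ is a copy of $V$. Let $\Gamma'$ have the layers
$\{s'\}$, $\{q_0,\dots,q_{p+1}\}$, $\{t'\}$. We regard vertices as basis vectors
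of spaces $\R^\Gamma$ and $\R^{\Gamma'}$, and we identify an arc $u\to\bar u$
with the vector $\bar u-u$. Choose a cyclic permutation $\sigma_k$ of each $C_k$
and a cyclic permutation $\sigma$ of $V$. Define sets of arcs of $\Gamma$ by
\begin{align*}
H_0=H_0'&=\{v^1-s,\;t-v^3:v\in V\},\\
H_k&=\{v^2-v^1:v\in C_k\}, & H'_k&=\{\sigma_k(v)^2-v^1:v\in C_k\},\\
H_{p+1}&=\{v^3-v^2:v\in V\}, & H'_{p+1}&=\{\sigma(v)^3-v^2:v\in V\},
\end{align*}
where $1\le k\le p$. A {\em rectangle} is a tensor
$\alpha\otimes(q_k-s')$ with $\alpha\in H_k$, or a tensor
$\alpha\otimes(t'-q_k)$ with $\alpha\in H'_k$, for $0\le k\le p+1$. Let $\Lambda$
be the cone spanned by the rectangles.

\begin{lemma}\label{lem:rect}
There are real numbers $\epsilon_v$ with $|\epsilon_v|\le\delta$ such that
\begin{equation}\label{eq:rect}
\Bigl(|V|\,(t-s)+\sum_{v\in V}\epsilon_v\,(v^2-s)\Bigr)\otimes(t'-s')\;\in\;\Lambda .
\end{equation}
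If $\delta>0$, then $(t-s)\otimes(t'-s')\notin\Lambda$.
\end{lemma}

\begin{proof}
Let $x$ attain the defect, and put $\epsilon_v=\sum_{k:v\in C_k}x_k-1$. Set
\[
\nu_0=\sum_{v\in V}\bigl((1+\epsilon_v)(v^1-s)+(t-v^3)\bigr),\qquad
\nu_{p+1}=\sum_{v\in V}(v^3-v^2),
\]
and $\nu_k=x_k\sum_{v\in C_k}(v^2-v^1)$ for $1\le k\le p$. Each $\nu_k$ is a
nonnegative combination of $H_k$ and also of $H'_k$. Hence
\[
\nu_k\otimes(t'-s')=\nu_k\otimes(q_k-s')+\nu_k\otimes(t'-q_k)\in\Lambda .
\]
Summing over $k$ gives (\ref{eq:rect}).

Conversely, suppose that
\[
(t-s)\otimes(t'-s')=\sum_k\bigl(\nu_k\otimes(q_k-s')+\nu'_k\otimes(t'-q_k)\bigr),
\]
where $\nu_k$ and $\nu_k'$ are now arbitrary nonnegative combinations of $H_k$
and $H_k'$. The coefficients of $q_k$ and of $s'$ show that $\nu_k=\nu'_k$ and
$\sum_k\nu_k=t-s$. Let $1\le k\le p$, and let $c_v$ be the weight of the arc
$v^2-v^1$ in $\nu_k$. By the coefficient of $v^1$, the arc $\sigma_k(v)^2-v^1$
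has weight $c_v$ in $\nu'_k$. The coefficient of $\sigma_k(v)^2$ then gives
$c_{\sigma_k(v)}=c_v$. So all arcs in $H_k$ have a common weight $x_k$. In the
same way, all arcs in $H_{p+1}$ have a common weight $\lambda$.

In the equation $\sum_k\nu_k=t-s$, the sum of the coefficients over
$V^3\cup\{t\}$ gives $\lambda|V|=1$. The coefficient of $v^2$ gives
$\sum_{k:v\in C_k}x_k=\lambda$. Thus $x/\lambda$ solves the system, and
$\delta=0$.
\end{proof}

The next lemma places a layered graph in a Boolean lattice of logarithmic rank.
A chain of sets is {\em saturated} if each step adds one element.

\begin{lemma}\label{lem:embed}
Consider a layered graph with $z$ layers, each of at most $2^h$ vertices, where
$h\ge1$. There are a set $I$ of size $2hz$, a subset $X_u\subseteq I$ for each
vertex $u$, a saturated chain from $X_u$ to $X_{\bar u}$ for each arc
$u\to\bar u$, and a map $\tau$ from $2^I$ to the vertices, such that:
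\begin{itemize}
\item[\rm(a)] The first vertex has $X_u=\emptyset$, the last has $X_u=I$, and
$\tau(X_u)=u$ for all $u$.
\item[\rm(b)] On the chain of $u\to\bar u$, the map $\tau$ equals $u$ on an initial
part and $\bar u$ on the rest.
\item[\rm(c)] If $z\ge4$, then $I$ has a linear order for which no initial segment,
other than $\emptyset$ and $I$, lies on any of the chains.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ be the disjoint union of blocks $I_1,\dots,I_z$ of size $2h$. For
$1<j<z$, give the vertices $u\in L_j$ distinct codes $c(u)\subset I_j$ of size
$h$. This is possible since $\binom{2h}{h}\ge2^h$. Give the first vertex the code
$\emptyset$ and the last vertex the code $I_z$. For $u\in L_j$ put
\[
X_u=I_1\cup\dots\cup I_{j-1}\cup c(u).
\]
The chain of an arc $u\to\bar u$ with $u\in L_j$ adds first the elements of
$c(\bar u)$ and then those of $I_j\setminus c(u)$.

Given $X\subseteq I$, let $j$ be the least index below $z$ with
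$|X\cap I_j|\le h$, and let $j=z$ if there is none. Let $\tau(X)$ be the vertex
of $L_j$ with code $X\cap I_j$ if it exists, and a fixed vertex of $L_j$
otherwise. On the chain of an arc $u\to\bar u$ with $u\in L_j$, we then have
$\tau(X)=u$ as long as $|X\cap I_j|\le h$, and $\tau(X)=\bar u$ afterwards. This
proves (a) and (b).

Every nonempty set on a chain meets $I_2$, and no set on a chain other than $I$
contains $I_{z-1}$. If $z\ge4$, order $I$ so that the block $I_{z-1}$ comes first
and the block $I_2$ comes last. An initial segment that meets $I_2$ then contains
$I_{z-1}$, and (c) follows.
\end{proof}

Let $h$ be the least integer with $2^h\ge\max(|V|,p+2)$. Applying
Lemma~\ref{lem:embed} to $\Gamma$ gives an ordered set $I$, subsets $X_u$ and a
map $\tau$. Applying it to $\Gamma'$ gives a disjoint set $J$, subsets $Y_{u'}$
and a map $\tau'$. Each rectangle is the tensor product of two arcs, so it comes
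with a chain in $2^I$ and a chain in $2^J$. Its {\em squares} are the
$[i,j\,|\,X\cup Y]$, where $X\subset X+i$ is a step of the first chain and
$Y\subset Y+j$ is a step of the second. Let $\cS$ be the set of squares of all
rectangles. For $f:2^{I\cup J}\to\R$ put
\[
R(f)\;=\;f(I)+f(J)-f(I\cup J)-f(\emptyset).
\]

\begin{lemma}\label{lem:squares}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $f:2^{I\cup J}\to[0,1]$ satisfies $\cS$, then $R(f)\ge-2\delta$.
\item[\rm(b)] If $\delta>0$, then some $f:2^{I\cup J}\to\R$ satisfies $\cS$, is
negative at $I$, is nonnegative at all other sets, and vanishes at $J\cup X$ for
every initial segment $X$ of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
A function $\theta(u,u')$ on pairs of vertices defines a linear functional on
$\R^\Gamma\otimes\R^{\Gamma'}$, with
\[
-\theta\bigl((\bar u-u)\otimes(\bar u'-u')\bigr)
=\theta(\bar u,u')+\theta(u,\bar u')-\theta(\bar u,\bar u')-\theta(u,u').
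\]
For (a), take $\theta(u,u')=f(X_u\cup Y_{u'})$. The squares of a rectangle
telescope, so their values at $f$ add up to the value of $-\theta$ on that
rectangle. Hence $-\theta$ is nonnegative on $\Lambda$. Now apply $-\theta$ to
(\ref{eq:rect}). It takes the value $R(f)$ on $(t-s)\otimes(t'-s')$, and a value
in $[-2,2]$ on each $(v^2-s)\otimes(t'-s')$. Thus $|V|R(f)+2|V|\delta\ge0$.

For (b), Lemma~\ref{lem:rect} and the Farkas lemma give a function $\theta$ such
that $-\theta$ is nonnegative on all rectangles and negative on
$(t-s)\otimes(t'-s')$. These values do not change if we add a function of $u$
alone or of $u'$ alone. So we may assume that
$\theta(s,s')=\theta(s,t')=\theta(t,t')=0$, and then $\theta(t,s')<0$.

Let $X\subseteq I$ and $Y\subseteq J$. If $X$ lies on none of the chains of
$\Gamma$, put $f(X\cup Y)=0$. Otherwise put
\[
f(X\cup Y)=\theta\bigl(\tau(X),\tau'(Y)\bigr)
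+M\cdot\mathbf 1\{X\ne\emptyset,I\}+M\cdot\mathbf 1\{Y\ne\emptyset,J\},
\]
where $M=\max_{u,u'}|\theta(u,u')|$. A square in $\cS$ involves only sets of the
second kind, and the terms with $M$ cancel in it. By Lemma~\ref{lem:embed}(b),
its value is either zero or the value of $-\theta$ on a rectangle. So $f$
satisfies $\cS$. We have $f(I)<0$ and $f(\emptyset)=f(J)=f(I\cup J)=0$, and $f$
is nonnegative elsewhere by the choice of $M$. The remaining zeros follow from
Lemma~\ref{lem:embed}(c).
\end{proof}

Proposition~\ref{prop:window} involves $2^m$ inequalities $\widehat g(X)\ge0$,
whereas Lemma~\ref{lem:squares} concerns the single form $R$. We therefore add
squares that imply all but one of those inequalities and do not settle the last.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=|I|+|J|+2=16h+2$. We identify $I\cup J$ with $\{2,\dots,m-1\}$, so that
$J$ precedes $I$ and $I$ has the order from Lemma~\ref{lem:embed}(c). Write
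$I_{<i}$ for the set of elements of $I$ that precede $i$. Let $\cE$ consist of
the following squares on $B=\{1,\dots,m\}$:
\begin{itemize}
\item[(E1)] all $[a,b\,|\,K]$ such that $m\notin K+a+b$ or $1\in K$;
\item[(E2)] $[1,m\,|\,K]$ for all $K\subseteq I\cup J$ with $K\ne I$;
\item[(E3)] $[1,i\,|\,(J\cup I_{<i})+m]$ for all $i\in I$;
\item[(E4)] $[i,j\,|\,K+m]$ for all $[i,j\,|\,K]\in\cS$.
\end{itemize}
Our domain is $\cD(\cE)$. It has $16h+4=O(\log n)$ alternatives and
$2^{O(m)}=n^{O(1)}$ preferences.

We prove (i). By Proposition~\ref{prop:window}(a) and
Theorem~\ref{thm:criterion}, a locally strategy-proof rule equals $\mu^w$ for
some $w$ with values in $[0,1]$. Put $g(X)=w(X+l)$, and $f(K)=g(K+m)$ for
$K\subseteq I\cup J$. Then $g$ satisfies $\cE$. By (E4) and
Lemma~\ref{lem:squares}(a) we have $R(f)\ge-2\delta$. In view of
Proposition~\ref{prop:window}(c), it suffices to show that $\gamma=\widehat g$
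satisfies
\begin{equation}\label{eq:goal}
\gamma(X)\ge0\quad\text{for }X\ne I+m,\qquad\text{and}\qquad\gamma(I+m)\ge R(f).
\end{equation}

Since $g-\gamma$ is modular, $\gamma$ also satisfies $\cE$. By (E1) it is
submodular on the subsets of $B\setminus\{m\}$, and also on the sets that contain
$1$. In each of these two Boolean lattices it vanishes on a maximal chain. So
Example~\ref{ex:full} gives $\gamma(X)\ge0$ whenever $m\notin X$ or $1\in X$.
For $K\subseteq I\cup J$, submodularity and $\gamma(\emptyset)=\gamma(\{1\})=0$
give $\gamma(K)\ge\gamma(K+1)$. If $K\ne I$, then (E2) yields
\begin{equation}\label{eq:cover}
\gamma(K+m)\;\ge\;\gamma(K)-\gamma(K+1)+\gamma(K+1+m)\;\ge\;\gamma(K+1+m)\;\ge\;0 .
\end{equation}
This proves the first half of (\ref{eq:goal}).

Next we add up the squares (E3). Since $\gamma(B)=0$, we obtain
\[
\gamma((I\cup J)+m)-\gamma(J+m)\;\ge\;-\gamma(J+1+m).
\]
The sets $\{1\}$ and $J+1$ are initial segments of $B$. Hence (\ref{eq:cover})
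for $K=\emptyset$, followed by submodularity on the sets containing $1$, gives
\[
\gamma(\{m\})\;\ge\;\gamma(\{1,m\})\;\ge\;\gamma(J+1+m).
\]
The sum of the last two displays is
$\gamma((I\cup J)+m)-\gamma(J+m)+\gamma(\{m\})\ge0$. As $R$ vanishes on modular
functions, the left side equals $\gamma(I+m)-R(f)$. This proves (\ref{eq:goal}).

We prove (ii). Take $f$ from Lemma~\ref{lem:squares}(b). Put $g(K+m)=f(K)$ for
$K\subseteq I\cup J$, and let $g$ be zero on all other subsets of $B$. The
squares (E1) vanish at $g$. A square (E2) has the value $f(K)\ge0$. A square (E3)
has the value $f((J\cup I_{<i})+i)-f(J\cup I_{<i})=0$. The squares (E4) are
satisfied because $f$ satisfies $\cS$. Finally, $g$ vanishes on all initial
segments of $B$, so $\widehat g(I+m)=f(I)<0$. By Proposition~\ref{prop:window},
RLGE fails.

It remains to check the space bound. In the definition of $\cB$ it is enough to
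use vectors with coordinates in $\frac12\mathbb Z$. Such a vector, having at most
one exceptional coordinate, is specified by $O(m)=O(\log n)$ bits. The same is
true of a pair of marker positions, a square, and a rectangle. As the code of a
vertex we take its $h$-bit index followed by the complementary bits, and within
each block a chain adds elements in a fixed order. Membership in $\cE$ can then
be tested by running through the rectangles and the steps of their chains. The
relative order of two alternatives is read off from the short description of a
preference. So we can list $\cD(\cE)$ in logarithmic space, skipping any
description that gives the same preference as an earlier one.
\end{proof}

\section{Complexity and precision}

In this section an environment is given by the list of its preferences and its
edges, and reductions use logarithmic space. Our encoding of circuits below is a
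variant of the standard proof that linear programming is P-hard \cite{DLR,GHR}.

\begin{theorem}\label{thm:complete}
Deciding whether an environment satisfies RLGE is P-complete. This remains true
for connected swap domains.
\end{theorem}

\begin{proof}
We have $|\cF|\le(|A|+1)|\cD|$. So (C) consists of polynomially many connectivity
tests, and (D) of polynomially many linear programs. Hence the problem lies
in~P.

The problem of deciding whether a circuit of binary NAND gates outputs $1$ on a
given input is P-complete \cite{GHR}. For each node $u$ of such a circuit, take
nonnegative unknowns with $x_u+\bar x_u=1$. For an input node, add the equation
$x_u=1$ or $\bar x_u=1$ according to its value. For a gate $u$ with arguments $a$
and $b$, take three new nonnegative unknowns and the equations
\[
\bar x_u+\bar x_a+y_u=1,\qquad \bar x_u+\bar x_b+y'_u=1,\qquad y_u+x_b+y''_u=1 .
\]
If $x_a,x_b\in\{0,1\}$, these have a unique nonnegative solution, and it has
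$x_u=1-x_ax_b$. Finally, add $x_u=1$ for the output node. The result is a
partition system, in which $V$ is the set of equations and $C_k$ is the set of
equations that contain the $k$th unknown. It is solvable exactly when the circuit
outputs $1$. Now apply Theorem~\ref{thm:main}. The resulting domain is connected
by Proposition~\ref{prop:window}(a).
\end{proof}

\begin{remark}
Property~L of \cite{KRSYZ} requires, for all $P,Q\in\cD$ and $a\in A$, a path
from $P$ to $Q$ along which no alternative that starts below $a$ rises above $a$
and later returns below it. Equivalently, the set of alternatives that lie below
$a$, both in $P$ and in the current preference, never gains an element. This is a
family of directed reachability conditions, so deterministic local-global
equivalence can be decided in nondeterministic logarithmic space. The same holds
for the existence of monotone paths. By Theorem~\ref{thm:complete}, no condition
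decidable in this way characterizes RLGE, unless $\mathrm{NL}=\mathrm{P}$.
\end{remark}

Our last result needs no hypothesis from complexity theory. Say that a rule has
{\em denominator $k$} if all of its probabilities are multiples of $1/k$. The
rules with denominator $1$ are the deterministic ones, and these do not suffice
to test RLGE \cite{KRSYZ}. We show that no fixed bound on $k$ suffices.

\begin{theorem}\label{thm:precision}
For every $N\ge2$ there is a swap domain with $O(\log N)$ alternatives and
$N^{O(1)}$ preferences that does not satisfy RLGE, although every locally
strategy-proof rule with denominator less than $2^{N-1}$ is strategy-proof.
\end{theorem}

\begin{proof}
Consider the partition system with unknowns $x_i,x'_i,\bar x_i$ for
$1\le i\le N$, and equations
\begin{gather*}
x_i+\bar x_i=1,\qquad x'_i+\bar x_i=1\qquad(1\le i\le N),\\
x_1+x_1'=1,\qquad x_i+x'_i+\bar x_{i-1}=1\quad(2\le i\le N),\qquad \bar x_N=1 .
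\end{gather*}
Without the last equation, the unique solution has $x_i=x_i'=2^{-i}$. It violates
the last equation by $2^{-N}$, so $0<\delta\le2^{-N}$. By
Theorem~\ref{thm:main}, the associated domain does not satisfy RLGE, and the
gains of its locally strategy-proof rules are at most $2^{1-N}$. A positive gain
of a rule with denominator $k$ is at least $1/k$.
\end{proof}

\begin{remark}
The denominators in Theorem~\ref{thm:precision} are doubly exponential in $|A|$,
and this is the correct order of growth. If (C) fails, the proof of
Theorem~\ref{thm:criterion} gives a counterexample whose denominator is
polynomial in $|A|$. If (D) fails, then some $w$ is nonnegative on all local
forms and has $d_{U,Q}(w)\le-1$ for some $U$ and $Q$. This system has at most
$2^{|A|}$ unknowns and coefficients in $\{0,\pm1\}$. By Cramer's rule it has an
integer solution with entries of absolute value at most $(2^{|A|})!$. Then
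(\ref{eq:normalize}) gives a counterexample with denominator $2^{2^{O(|A|)}}$.
\end{remark}

\section*{Conclusions}

Local incentive constraints imply the global ones for all random rules exactly
when conditions (C) and (D) hold, and these can be checked in polynomial time.
The first condition is combinatorial. The second encodes linear programming,
already for swaps of adjacent alternatives. This accounts for the difference
between the random problem and its deterministic counterpart, both in
computational complexity and in the precision needed to exhibit a failure.

\end{document}
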